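\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}\newtheorem{rema}{Remark}[section]
\theoremstyle{plain}\newtheorem{propo}[rema]{Proposition}
\newtheorem{theo}[rema]{Theorem}
\newtheorem{defi}[rema]{Definition}
\newtheorem{lemma}[rema]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gh}{\widehat{\mathfrak{g}}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ad}{\operatorname{ad}}

\title{On recognizing integral forms of affine and lattice vertex algebras from a single degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give short proofs of McRae's theorems that natural generators produce integral forms of lattice and affine vertex algebras and their modules. We observe that in an irreducible graded module, the property of being an integral form can be tested in one degree. For an arbitrary non-degenerate even lattice, this reduces the theorem to the integrality of binomial coefficients, with no basis, rational form or count of generators. For affine Lie algebras at any integral level, we obtain the theorem without Garland's integral Poincar\'e--Birkhoff--Witt theorem.
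\end{abstract}

\section{Introduction}

Any generating set of a complex vertex algebra also generates a vertex algebra over $\Z$. This subring spans the original algebra, but it may be too large to be an integral form, since repeated products can produce unbounded denominators in a fixed weight space. McRae \cite{Mc} showed that this does not happen for the natural generators of the two basic families of examples. One result (Theorem 4.3 of \cite{Mc}) concerns the vertex algebra $V_L$ of an even lattice and its irreducible modules. The other (Theorem 3.5 and Corollary 3.6 of \cite{Mc}) concerns affine vertex algebras and their modules at integral level. We regard these as the two halves of the main result of that paper, and we prove both in full generality.

The integral form of $V_L$ is due to Borcherds \cite{B}. The proofs of Prevost \cite{P} and Dong and Griess \cite{DG1} start from an explicit basis and check that its integral span is closed under all products. McRae starts from generators. He bounds ranks by means of a rational form, obtains an explicit spanning set by passing to normal ordered products and back, and then cuts this set down to a finite one in each degree. Later treatments, such as \cite{HJ}, \cite{CK} and \cite{GL}, rest on these proofs, each of which describes the form in every degree. In the affine case, \cite{Mc} relies on Garland's theorem \cite{G} on the integral enveloping algebra, and the recent extension to superalgebras \cite{GZ} follows the same route.

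In Section 2, we show that in an irreducible module one degree controls all the others (Proposition \ref{criterion}). The ingredients are classical. Moving a vector to the top of an irreducible module is the device of Lemma 12 in \cite{S}, Theorem 11.3 in \cite{G} and Theorem 3.2 in \cite{Mc}. There it yields linear independence, while finite generation is proved separately. We combine it with the familiar trick of trapping a group inside a dual lattice, and it then yields both properties at once.

In Section 3, we treat affine Lie algebras. We work with divided powers of Chevalley generators, as in Tits' approach to Kac--Moody groups (\cite{T}; see also Chapter 7 of \cite{Ma}), so that the only straightening formula needed is the one for $\mathfrak{sl}_2$. The identification of the vertex algebra generators is McRae's argument in condensed form. The gain in this section is the removal of Garland's theorem.

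In Section 4, which is independent of Section 3, we treat lattices. Here the degree to be tested is one-dimensional, and the test is the standard formula for a matrix coefficient of a product of vertex operators \cite{FLM}. Dong and Griess used such matrix coefficients to prove that the invariant bilinear form is integral on an integral form already in hand (\cite{DG1}, \cite{DG2}). We argue in the opposite direction, and deduce from their integrality that the subring is an integral form. We know of no earlier proof along these lines. The further results of \cite{Mc}, on explicit bases, conformal vectors and contragredients, are not considered here.

\section{Vertex subrings and a test for integral forms}

We follow \cite{LL} for vertex algebras and modules over $\C$, and we call the coefficients of $Y(v,x)=\sum_n v_nx^{-n-1}$ the \textit{modes} of $v$. A \textit{vertex subring} is an additive subgroup that contains $\vac$ and is closed under the products $u_nv$. Rings of operators always contain the identity.

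An \textit{integral form} of a vector space is the $\Z$-span of a basis. If $W=\bigoplus_{g\in G}W_g$ is graded by an abelian group, a subgroup $M$ is \textit{graded} if it is the sum of the groups $M_g=M\cap W_g$. An integral form of a graded vertex algebra $V$ is a graded vertex subring $V_\Z$ which is an integral form of the underlying space. An integral form of a graded $V$-module is a graded $V_\Z$-submodule with the same property.

The following well-known fact (compare \cite{DG1} and Proposition 2.1 in \cite{Mc}) lets us work with the modes of generators alone.

\begin{lemma}\label{modes}
Let $R$ be the vertex subring of $V$ generated by a set $S$, let $W$ be a $V$-module, and let $A$ be the ring of operators on $W$ generated by the modes of elements of $S$. Then the $R$-submodules of $W$ are exactly its $A$-stable subgroups. In particular, the $R$-submodule generated by a subset $T$ is $AT$, and $R=A\vac$ when $W=V$.
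\end{lemma}
\begin{proof}
The Jacobi identity gives
\begin{equation}\label{iterate}
(u_mv)_n=\sum_{i\geq0}(-1)^i\binom{m}{i}\bigl(u_{m-i}v_{n+i}-(-1)^mv_{m+n-i}u_i\bigr),
\end{equation}
where the sum is finite on each vector. So the vectors whose modes preserve a given subgroup form a vertex subring, and this subring contains $R$ if it contains $S$. For the last assertion, $v=v_{-1}\vac$ shows that $R$ is the $R$-submodule generated by $\vac$.
\end{proof}

\begin{propo}\label{criterion}
Let $W=\bigoplus_{g\in G}W_g$ with each $W_g$ finite dimensional. Let $A$ be a ring generated by homogeneous linear operators on $W$, and let $M$ be an $A$-stable graded subgroup that spans $W$. Suppose that for one degree $o\in G$:
\begin{itemize}
\item[(a)] $M_o$ is an integral form of $W_o$;
\item[(b)] every non-zero $A$-stable graded subspace of $W$ has non-zero intersection with $W_o$.
\end{itemize}
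Then $M_g$ is an integral form of $W_g$ for every $g$.
\end{propo}
\begin{proof}
Consider the functionals $v\mapsto\lambda(av)$ on $W_g$, where $a\in A$ has degree $o-g$ and $\lambda$ is a coordinate function on $W_o$ for a fixed $\Z$-basis of $M_o$. They take integer values on $M_g$. They do not all vanish at any $v\neq0$, by (b) applied to the complex span of $Av$. Hence some $d=\dim W_g$ of them define an isomorphism $W_g\to\C^d$, and this carries $M_g$ into $\Z^d$. Thus $M_g$ is generated by at most $d$ vectors. These vectors span $W_g$, so they are a basis.
\end{proof}

\section{Integral forms in the affine case}

Let $\g$ be a finite-dimensional complex simple Lie algebra with simple roots $\alpha_1,\ldots,\alpha_r$ and highest root $\theta$. Fix a Chevalley basis, with root vectors $x_\alpha$, coroots $h_\alpha=[x_\alpha,x_{-\alpha}]$ and $\Z$-span $\g_\Z$. We write $y^{(k)}=y^k/k!$. An \textit{admissible lattice} in a finite-dimensional $\g$-module is an integral form stable under all $x_\alpha^{(k)}$. We use three textbook facts about finite-dimensional Lie algebras (Sections 25.5, 27.1 and 26.2 of \cite{H}). First, $\g_\Z$ is admissible in the adjoint module. Second, an admissible lattice has a basis of weight vectors. Third, an $\mathfrak{sl}_2$-triple $(e,h,f)$ satisfies
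\begin{equation}\label{sl2}
e^{(a)}f^{(b)}=\sum_{s=0}^{\min(a,b)}f^{(b-s)}\binom{h-a-b+2s}{s}e^{(a-s)}.
\end{equation}

The affine Lie algebra $\gh=\g\otimes\C[t,t^{-1}]\oplus\C\mathbf{k}$ has central element $\mathbf{k}$ and brackets
\begin{equation}
[a(m),b(n)]=[a,b](m+n)+m\langle a,b\rangle\delta_{m+n,0}\mathbf{k},\qquad a(m)=a\otimes t^m.
\end{equation}
We scale the invariant form so that $\langle x_\theta,x_{-\theta}\rangle=1$. Any invariant form integral on $\g_\Z$ is an integer multiple of this one, and using it merely multiplies the level by that integer.

Let $U$ be a finite-dimensional $\g$-module. Let $\g\otimes t\C[t]$ act on $U$ as zero and $\mathbf{k}$ as a scalar $\ell$, and let $V_{\gh}(\ell,U)$ be the induced $\gh$-module. It is graded, with $U$ in degree $0$ and $a(n)$ of degree $-n$, and its homogeneous subspaces are finite dimensional. Let $L_{\gh}(\ell,U)$ be its quotient by the largest graded submodule meeting $U$ trivially; for irreducible $U$ this is the irreducible quotient. The trivial module $U=\C\vac$ gives the vertex algebras $V_{\gh}(\ell,0)$ and $L_{\gh}(\ell,0)$. All these spaces are $V_{\gh}(\ell,0)$-modules, on which the modes of $a(-1)\vac$ are the $a(n)$ (Section 6.2 of \cite{LL}).

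The Chevalley generators of $\gh$ are
\begin{equation}
e_0=x_{-\theta}(1),\quad f_0=x_\theta(-1),\qquad e_i=x_{\alpha_i}(0),\quad f_i=x_{-\alpha_i}(0)\quad(1\leq i\leq r).
\end{equation}
They form $\mathfrak{sl}_2$-triples with $h_0=\mathbf{k}-h_\theta(0)$ and $h_i=h_{\alpha_i}(0)$, and $[e_i,f_j]=0$ for $i\neq j$. Let $\Gamma$ be the group of automorphisms of $\gh$, and so of $U(\gh)$, generated by all $\exp(\ad e_i)$ and $\exp(\ad f_i)$. The root of $x_\alpha(n)$ is conjugate to a simple root under the affine Weyl group, whose elements lift to $\Gamma$ (Sections 3.8, 6.3 and 7.4 of \cite{K}). That is,
\begin{equation}\label{real}
\tau x_\alpha(n)\in\C e_i\quad\text{for some }\tau\in\Gamma\text{ and some }i.
\end{equation}

Let $\mathcal{A}$ be the subring of $U(\gh)$ generated by all $x_\alpha(n)^{(k)}$. This is the ring denoted $U_\Z(\gh)$ in \cite{Mc}, but we do not assume that it is an integral form. We need only the following lemma, which is familiar in Kac--Moody theory.

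\begin{lemma}\label{chevalley}
The ring $\mathcal{A}$ is generated by the $e_i^{(k)}$ and $f_i^{(k)}$, for $0\leq i\leq r$ and $k\geq0$.
\end{lemma}
\begin{proof}
Let $\mathcal{A}'\subseteq\mathcal{A}$ be the ring they generate. The identity
\[
\frac{(\ad y)^k}{k!}\,a=\sum_{j=0}^k(-1)^jy^{(k-j)}a\,y^{(j)}
\]
shows that $\Gamma$ preserves $\mathcal{A}'$. Since $\g_\Z$ is admissible, $\Gamma$ also preserves $\g_\Z\otimes\Z[t,t^{-1}]\oplus\C\mathbf{k}$. Thus in (\ref{real}) we have $\tau x_\alpha(n)=ce_i$ with $c\in\Z$, and $x_\alpha(n)^{(k)}=c^k\tau^{-1}(e_i^{(k)})\in\mathcal{A}'$.
\end{proof}

\begin{theo}\label{affine}
Let $\ell\in\Z$, let $U_\Z$ be an admissible lattice in $U$, and let $W$ be $V_{\gh}(\ell,U)$ or $L_{\gh}(\ell,U)$. Put $W_\Z=\mathcal{A}U_\Z$, taking $U_\Z=\Z\vac$ when $U=\C\vac$.
\begin{itemize}
\item[(i)] $W_\Z$ is a graded integral form of the space $W$.
\item[(ii)] $V_{\gh}(\ell,0)_\Z$ and $L_{\gh}(\ell,0)_\Z$ are the vertex subrings generated by the vectors $x_\alpha(-1)^{(k)}\vac$, for $\alpha$ a root and $k\geq0$. In general, $W_\Z$ is the $V_{\gh}(\ell,0)_\Z$-submodule generated by $U_\Z$.
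\end{itemize}
\end{theo}
\begin{proof}
(i) The group $W_\Z$ is graded and spans $W$, because the $x_\alpha(n)$ are homogeneous and generate $\gh$. Fix a basis of $U_\Z$ consisting of weight vectors. We claim that $W_\Z$ is the $\Z$-span $M$ of the words
\begin{equation}\label{words}
f_{i_1}^{(k_1)}\cdots f_{i_p}^{(k_p)}u\qquad(p\geq0,\ k_j\geq1,\ u\text{ in the basis}).
\end{equation}
By Lemma \ref{chevalley}, it suffices to show that every $e_i^{(a)}$ sends every word into $M$. We use induction on $p$. The case $p=0$ holds because $U_\Z$ is admissible and $e_0U=0$. For $p>0$, move $e_i^{(a)}$ past the first factor. The two commute if $i\neq i_1$. Otherwise use (\ref{sl2}), where the binomial coefficient acts as an integer, since $\ell\in\Z$ and so each weight vector has integral $h_i$-eigenvalue. This proves the claim.

The words of degree $0$ are those without $f_0$, so $W_\Z\cap U=U_\Z$. For $W=L_{\gh}(\ell,U)$, condition (b) of Proposition \ref{criterion} holds with $o=0$ by definition, and (i) follows.

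For $W=V_{\gh}(\ell,U)$, the words lie in the rational form $U(\g_\Z\otimes t^{-1}\Q[t^{-1}])\otimes_\Z U_\Z$ of $W$, which is stable under every $f_i$. So it is enough that only finitely many words of each degree $n$ be non-zero. If $m_i$ is the total exponent of $f_i$ in such a word, then $m_0=n$, and the word has $\g$-weight $\operatorname{wt}u+n\theta-\sum_{i\geq1}m_i\alpha_i$. As $W_n$ has finitely many weights, the $m_i$ are bounded, as required.

(ii) For fixed $\alpha$ the operators $x_\alpha(n)$ commute. By (\ref{iterate}) with $m=-1$ and the multinomial theorem,
\begin{equation}\label{multinomial}
Y\bigl(x_\alpha(-1)^{(k)}\vac,z\bigr)=\frac{1}{k!}\Bigl(\sum_{n\in\Z}x_\alpha(n)z^{-n-1}\Bigr)^k=\sum_{\sum k_n=k}\ \prod_{n\in\Z}x_\alpha(n)^{(k_n)}z^{-(n+1)k_n},
\end{equation}
and each coefficient is a finite sum on any given vector. Hence an $\mathcal{A}$-stable subgroup of $W$ is stable under the modes of all $x_\alpha(-1)^{(k)}\vac$. The converse follows by induction on $k$, since the coefficient of $z^{-(n+1)k}$ in (\ref{multinomial}) is $x_\alpha(n)^{(k)}$ plus products of divided powers with exponents less than $k$. The two families of operators therefore generate the same subgroup from $U_\Z$, and Lemma \ref{modes} gives (ii).
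\end{proof}

\begin{rema}
At non-critical level the generators of $\mathcal{A}$ are homogeneous for conformal weight. So $W_\Z$ is graded by conformal weight whenever $U_\Z$ is, which is automatic if $U$ is irreducible.
\end{rema}

\section{Integral forms in the lattice case}

Let $L$ be a non-degenerate even lattice, not necessarily definite, with dual lattice $L^\circ$. Fix a bimultiplicative map $\varepsilon$ from $L^\circ\times L^\circ$ to the roots of unity such that
\begin{equation}\label{cocycle}
\varepsilon(\alpha,\alpha')=\pm1,\qquad\varepsilon(\alpha,\alpha')=(-1)^{\langle\alpha,\alpha'\rangle}\varepsilon(\alpha',\alpha)\qquad\text{for }\alpha,\alpha'\in L.
\end{equation}
For example, take a basis $\{b_j\}$ of $L$ and put $\varepsilon=\exp(\pi\sqrt{-1}\,B)$, where $B$ is the $\Q$-bilinear form with $B(b_j,b_k)=\langle b_j,b_k\rangle$ for $j<k$ and $B(b_j,b_k)=0$ for $j\geq k$. Any choice will do, including the one in \cite{Mc}. The twisted group algebra $\C\{L^\circ\}$ has basis $\{e_\gamma\}$ and product $e_\gamma e_{\gamma'}=\varepsilon(\gamma,\gamma')e_{\gamma+\gamma'}$.

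Put $\mathfrak{h}=\C\otimes_\Z L$. For $\beta\in L^\circ$, let
\begin{equation}
V_{\beta+L}=\bigoplus_{\gamma\in\beta+L}S(\mathfrak{h}\otimes t^{-1}\C[t^{-1}])\otimes e_\gamma,
\end{equation}
and write $e_\gamma$ also for $1\otimes e_\gamma$. For $h\in\mathfrak{h}$ and $n>0$, the operator $h(-n)$ is multiplication by $h\otimes t^{-n}$, and $h(n)$ is the derivation sending $h'\otimes t^{-m}$ to $n\langle h,h'\rangle\delta_{m,n}$. On the summand indexed by $\gamma$, the operator $h(0)$ is the scalar $\langle h,\gamma\rangle$.

Then $V_L$ is a vertex algebra with $\vac=e_0$, and $V_{\beta+L}$ is a $V_L$-module (Sections 6.4 and 6.5 of \cite{LL}). The modes of $h(-1)\vac$ are the $h(n)$, and for $\alpha\in L$,
\begin{equation}\label{vertexop}
Y(e_\alpha,x)=E^-_\alpha(x)E^+_\alpha(x)\,e_\alpha\,x^{\alpha(0)},\qquad E^\pm_\alpha(x)=\exp\Bigl(\mp\sum_{n>0}\frac{\alpha(\pm n)}{n}x^{\mp n}\Bigr).
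\end{equation}
The exponents of $E^+_\alpha(x)$ and $E^-_{\alpha'}(y)$ have commutator $\langle\alpha,\alpha'\rangle\log(1-y/x)$, so
\begin{equation}\label{commute}
E^+_\alpha(x)E^-_{\alpha'}(y)=(1-y/x)^{\langle\alpha,\alpha'\rangle}E^-_{\alpha'}(y)E^+_\alpha(x).
\end{equation}

We grade $V_{\beta+L}$ by $L^\circ\times\Q$, giving $h_1(-n_1)\cdots h_k(-n_k)e_\gamma$ the degree $(\gamma,\sum n_i+\langle\gamma,\gamma\rangle/2)$. The second entry is the conformal weight. The homogeneous subspaces are finite dimensional, the one containing $e_\beta$ is $\C e_\beta$, and the modes of the $e_\alpha$ are homogeneous operators.

\begin{defi}
Write $V_{L,\Z}$ for the smallest vertex subring of $V_L$ containing all $e_\alpha$, $\alpha\in L$, and $V_{\beta+L,\Z}$ for the smallest $V_{L,\Z}$-submodule of $V_{\beta+L}$ containing $e_\beta$.
\end{defi}

Let $A$ be the ring of operators on $V_{\beta+L}$ generated by the modes of the $e_\alpha$, $\alpha\in L$. It is standard that these vectors generate $V_L$ and that $V_{\beta+L}$ is irreducible. For completeness we recall the usual argument, in the form that we need.

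\begin{lemma}\label{irreducible}
A non-zero $A$-stable complex subspace $N$ of $V_{\beta+L}$ is the whole space.
\end{lemma}
\begin{proof}
By (\ref{vertexop}),
\begin{equation}\label{leading}
Y(e_\alpha,x)e_\gamma=\varepsilon(\alpha,\gamma)\,x^{\langle\alpha,\gamma\rangle}\bigl(1+\alpha(-1)x+\cdots\bigr)e_{\alpha+\gamma}.
\end{equation}
Taking $\gamma=-\alpha$ gives $\alpha(-1)\vac\in V_{L,\Z}$, so $N$ is stable under all $h(n)$ by Lemma \ref{modes}. As the form is non-degenerate, the $h(0)$ separate the summands of $V_{\beta+L}$, and the $h(n)$ with $n>0$ supply all partial derivatives. Hence $N$ contains some $e_\gamma$. It then contains every $e_\gamma$, $\gamma\in\beta+L$, by (\ref{leading}), and the $h(-n)$ produce the rest.
\end{proof}

\begin{theo}\label{lattice}
The vertex algebra $V_L$ has $V_{L,\Z}$ as an integral form, and each module $V_{\beta+L}$, $\beta\in L^\circ$, has $V_{\beta+L,\Z}$ as an integral form. These forms are graded by $L^\circ\times\Q$.
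\end{theo}
\begin{proof}
The first assertion is the case $\beta=0$ of the second. By Lemma \ref{modes}, $V_{\beta+L,\Z}=Ae_\beta$, which is graded. Let $o$ be the degree of $e_\beta$. By Lemma \ref{irreducible}, $Ae_\beta$ spans $V_{\beta+L}$ and condition (b) of Proposition \ref{criterion} holds. It remains to verify (a), that is, that the coefficient of $e_\beta$ in
\[
Y(e_{\alpha_1},x_1)\cdots Y(e_{\alpha_k},x_k)e_\beta\qquad(\alpha_i\in L)
\]
is a series with integer coefficients.

This series is zero unless $\sum\alpha_i=0$, in which case $e_{\alpha_1}\cdots e_{\alpha_k}=\pm1$ by (\ref{cocycle}). Use (\ref{commute}) to move the factors $E^+$ to the right, where they fix $e_\beta$. The factors $E^-$ do not change the coefficient of $e_\beta$, so the series is
\begin{equation}\label{correlation}
\pm\prod_i x_i^{\langle\alpha_i,\,\alpha_{i+1}+\cdots+\alpha_k+\beta\rangle}\prod_{i<j}(1-x_j/x_i)^{\langle\alpha_i,\alpha_j\rangle}.
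\end{equation}
All the exponents are integers, and hence so are all the coefficients.
\end{proof}

\begin{rema}
The same argument applies to any simple vertex operator algebra $V$ with $V_0=\C\vac$. A homogeneous generating set $S$ generates an integral form if and only if, for all $u_1,\ldots,u_k\in S$, the coefficient of $\vac$ in $Y(u_1,x_1)\cdots Y(u_k,x_k)\vac$ is a series with integer coefficients. Sufficiency follows from Lemma \ref{modes} and Proposition \ref{criterion}. For necessity, the weight zero part of an integral form is a unital subring of $\C$ with cyclic additive group, and so is $\Z$.
\end{rema}

\begin{thebibliography}{FLM}

\bibitem[B]{B} R. Borcherds, Vertex algebras, Kac--Moody algebras, and the Monster, \textit{Proc. Natl. Acad. Sci. USA} \textbf{83} (1986), 3068--3071.

\bibitem[CK]{CK} S. Carnahan and H. Kobayashi, Automorphism group schemes of lattice vertex algebras, arXiv:2502.06121.

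\bibitem[DG1]{DG1} C. Dong and R. L. Griess Jr., Integral forms in vertex operator algebras which are invariant under finite groups, \textit{J. Algebra} \textbf{365} (2012), 184--198.

\bibitem[DG2]{DG2} C. Dong and R. L. Griess Jr., Lattice-integrality of certain group-invariant integral forms in vertex operator algebras, arXiv:1405.4476.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \textit{Vertex Operator Algebras and the Monster}, Academic Press, 1988.

\bibitem[G]{G} H. Garland, The arithmetic theory of loop algebras, \textit{J. Algebra} \textbf{53} (1978), 480--551.

\bibitem[GL]{GL} R. L. Griess Jr. and C. H. Lam, Lattice vertex algebras over a field of positive characteristic: degenerate cases, arXiv:2607.28933.

\bibitem[GZ]{GZ} H. Guo and H. Zhao, On integral forms for vertex superalgebras associated with affine Lie superalgebras and their modules, arXiv:2605.30739.

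\bibitem[HJ]{HJ} H. Huang and N. Jing, Lattice structure of modular vertex algebras, arXiv:2104.05223.

\bibitem[H]{H} J. Humphreys, \textit{Introduction to Lie Algebras and Representation Theory}, Springer, 1972.

\bibitem[K]{K} V. Kac, \textit{Infinite Dimensional Lie Algebras}, third edition, Cambridge University Press, 1990.

\bibitem[LL]{LL} J. Lepowsky and H. Li, \textit{Introduction to Vertex Operator Algebras and Their Representations}, Birkh\"auser, 2004.

\bibitem[Ma]{Ma} T. Marquis, \textit{An Introduction to Kac--Moody Groups over Fields}, European Mathematical Society, 2018.

\bibitem[Mc]{Mc} R. McRae, On integral forms for vertex algebras associated with affine Lie algebras and lattices, arXiv:1401.2505.

\bibitem[P]{P} S. Prevost, Vertex algebras and integral bases for the enveloping algebras of affine Lie algebras, \textit{Mem. Amer. Math. Soc.} \textbf{96} (1992), no. 466.

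\bibitem[S]{S} R. Steinberg, \textit{Lectures on Chevalley Groups}, Yale University, 1968.

\bibitem[T]{T} J. Tits, Uniqueness and presentation of Kac--Moody groups over fields, \textit{J. Algebra} \textbf{105} (1987), 542--573.

\end{thebibliography}

\end{document}
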